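\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem*{main}{Main Theorem}

\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}

\title{The numbers of rational characters and of rational classes in finite groups are independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

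\begin{abstract}
We prove that, for all sufficiently large integers $a$ and $b$, some finite solvable group has exactly $a$ rational irreducible characters and exactly $b$ rational conjugacy classes, and that the same is true over every number field. In the opposite direction, we prove that every finite group has more rational irreducible characters than there are primes occurring as orders of its rational elements.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $F$ be a subfield of $\mathbb{C}$. We write $\irr_F(G)$ for the set of irreducible characters of $G$ with values in $F$, and $\cl_F(G)$ for the set of conjugacy classes on which every character has its value in $F$. When $F=\Q$, these characters and classes, and the elements of these classes, are called \textit{rational}. Thus, $x \in G$ is rational exactly when all the generators of $\gen{x}$ are conjugate in $G$.

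Brauer's permutation lemma gives $|\irr_{\mathbb{R}}(G)|=|\cl_{\mathbb{R}}(G)|$. Over $\Q$ the equality can fail, already for groups of order $32$ (see \cite{Souza}), but many results tie the two numbers together. Navarro and Tiep \cite{NT} proved that, if one of them is $1$ or $2$, then they are equal, and Rossi \cite{Rossi} proved that they are equal if there are three rational classes. They are also equal if $G$ has cyclic Sylow $2$-subgroups \cite{NTe}, if $G$ is a cut group \cite{BCJM}, or if $G$ has at most five irrational classes \cite{Souza}. Grittini \cite{Grittini}, proving a conjecture of Tiep and Tong-Viet \cite{TTV}, showed that a non-trivial rational class of elements of odd order forces a rational irreducible character of even degree.

Where equality fails, one often still has a bound. The numbers of \textit{irrational} classes and irreducible characters are bounded in terms of each other \cite{Souza}. So are the largest number of irreducible characters and the largest number of classes with the same field of values, since each of them bounds $|G|$ \cite{Moreto, MV}. This leads to the general question behind all these results: how much does one of the numbers $|\irr_\Q(G)|$ and $|\cl_\Q(G)|$ say about the other? We show that, apart from small values, it says nothing.

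\begin{main}
Let $F$ be a number field. There exists an integer $N$ such that, for all integers $a,b \geq N$, there is a finite group $G$ with
$$ |\irr_F(G)|=a \qquad \text{and} \qquad |\cl_F(G)|=b. $$
Moreover, $G$ can be chosen solvable of derived length at most $3$, with a normal $2$-complement and with Sylow $2$-subgroups isomorphic to $C_2 \times C_2$.
\end{main}

We know of no earlier family of groups in which one of the two numbers stays bounded while the other one grows. For $F=\Q$, the Sylow $2$-subgroup is as small as the theorem of Navarro and Tent \cite{NTe} allows. We do not compute $N$, which comes from Vinogradov's three primes theorem, but the loss of control starts early: for every prime $\ell \equiv 3 \pmod 4$, both $(15,15+\ell)$ and $(15+\ell,15)$ occur as $(a,b)$ over $\Q$ (Corollary~\ref{cor:15}). The first of these groups has $11$ rational irreducible characters of even degree and $\ell+7$ rational classes of elements of odd order. Hence, the theorem of \cite{Grittini} cannot be turned into a bound on the number of such classes.

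There is, however, a general relation if we count primes instead of classes. It is observed in \cite{Grittini} that, in a solvable group, a rational element of order $p$ produces a rational $B_p$-character in the sense of \cite{IsaacsPi}, and it is suggested that something similar may hold in every finite group. We prove that different primes are indeed always accounted for by different characters.

\begin{result}\label{thm:primes}
Let $G$ be a finite group with exactly $k$ rational irreducible characters. Then at most $k-1$ primes occur as orders of rational elements of $G$.
\end{result}

The bound is attained for every $k$, and the cases $k=1,2$ are results of \cite{NT}. Theorem~\ref{thm:primes} is the only one of our three theorems which depends on the classification of finite simple groups.

Finally, the groups in the Main Theorem involve several primes, and one may hope for a bound at least in $2$-groups, for which the smallest values of the two numbers were studied in \cite{INS, ST}. There is none.

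\begin{result}\label{thm:2groups}
For every positive integer $n$, there exist finite $2$-groups $P$ and $P^*$ such that
$$ |\irr_\Q(P)| \leq 2^{9}, \quad |\cl_\Q(P)|>n, \qquad |\cl_\Q(P^*)| \leq 2^{11}, \quad |\irr_\Q(P^*)|>n. $$
\end{result}

\section{Results}

We prove Theorem~\ref{thm:primes} first. The constructions which give Theorem~\ref{thm:2groups} and the Main Theorem come afterwards, and they do not depend on it.

Our notation is that of \cite{Isaacs}. In particular, $o(\theta)$ is the determinantal order of a character $\theta$, and $\Q_n$ is the $n$th cyclotomic field. If $N \lhd G$, we say that $\theta \in \irr(N)$ is \textit{$G$-rational} if all its Galois conjugates are $G$-conjugate to it. Powers and homomorphic images of rational elements are rational. Moreover, if a section of $G$ has a rational element of prime order $p$, then so does $G$ \cite[Lemmas 5.1 and 5.2]{NT}. We use these facts without further mention.

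\begin{lemma}\label{lem:multiplier}
Let $S$ be a non-abelian simple group and let $p$ be an odd prime dividing the order of its Schur multiplier. Then $S$ has a rational element of order $p$.
\end{lemma}

\begin{proof}
We use the list of Schur multipliers in \cite{Atlas}. If $S$ is $\PSL_m(q)$ or $\PSU_m(q)$ with $p \mid m$, then the monomial matrices give a section isomorphic to the symmetric group of degree $m$. In all other cases $p=3$. If $S$ is $E_6(q)$ or ${}^2E_6(q)$, its Weyl group has a real element of order $3$. The remaining groups are $A_6$, $A_7$, $\PSU_4(3)$, $\Omega_7(3)$, $G_2(3)$, $M_{22}$, $J_3$, $McL$, $Suz$, $O'N$, $Fi_{22}$ and $Fi_{24}'$, and they have real elements of order $3$ by \cite{Atlas}.
\end{proof}

The next lemma is a variant of \cite[Lemma~2.4]{Grittini}, which in turn extends \cite[Lemma~6.2]{NT}. The method is theirs, but the form we need has a short proof.

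\begin{lemma}\label{lem:over}
Let $N \lhd G$ and let $p$ be a prime such that $G/N$ has no rational element of order $p$. Let $\theta \in \irr(N)$ be $G$-rational, with values in $\Q_p$, and suppose that $\theta(1)o(\theta)$ is a power of $p$. Then some rational irreducible character of $G$ lies over $\theta$.
\end{lemma}

\begin{proof}
We use induction on $|G:N|$. Let $T$ be the inertia group of $\theta$, and let $T^*$ be the stabilizer in $G$ of the set of Galois conjugates of $\theta$. Then $T \lhd T^*$ and $|T^*:T|$ divides $p-1$. The irreducible characters of $T^*$ over $\theta$ induce irreducibly to $G$, so we may assume that $T^*=G$. If $T=N$, then $\theta^G$ is irreducible and rational. Otherwise, let $L/N$ be a chief factor of $G$ with $L \leq T$. By induction, it is enough to find $\phi \in \irr(L \mid \theta)$ satisfying the same hypotheses as $\theta$.

If $L/N$ is a $p'$-group, then $\theta$ has a unique extension $\phi$ to $L$ such that $o(\phi)$ is a power of $p$, by \cite[Corollary~8.16]{Isaacs}. This is the only case if $p=2$. Suppose that $L/N$ is non-abelian of order divisible by $p$. By Lemma~\ref{lem:multiplier}, the Schur multipliers of its simple factors are $p'$-groups. Under this condition $\theta$ has an extension $\phi$ to $L$ with $o(\phi)=o(\theta)$ \cite[Corollary~2.3]{Grittini}, and it is the only extension because $L/N$ is perfect. In both cases, by uniqueness, the map $\theta \mapsto \phi$ commutes with Galois conjugation and with $G$-conjugation, so $\phi$ is as required.

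Suppose now that $L/N$ is an elementary abelian $p$-group. Take $\sigma \in \gal(\Q_{|G|}/\Q)$ of order $p-1$ whose restriction generates $\gal(\Q_p/\Q)$, and take a $p'$-element $g \in G$ with $\theta^g=\theta^\sigma$. The map $\tau \colon \phi \mapsto (\phi^g)^{\sigma^{-1}}$ has $p'$-order. It acts on $\irr(L \mid \theta)$ and on the $p$-group $\Lambda=\irr(L/N)$, compatibly with the transitive action of $\Lambda$ on $\irr(L \mid \theta)$ by multiplication. If $\tau$ fixed a non-trivial element of $\Lambda$, then some eigenvalue of $g$ on $L/N$ would generate $\F_p^\times$, and an eigenvector would be a rational element of order $p$ of $G/N$. Hence, by Glauberman's lemma \cite[Lemma~13.8 and Corollary~13.9]{Isaacs}, $\tau$ fixes exactly one $\phi \in \irr(L \mid \theta)$.

The group $\gal(\Q_{|G|}/\Q_p)$ fixes $\theta$ and commutes with $\tau$, so it fixes $\phi$. Thus $\phi$ has values in $\Q_p$, and it is $G$-rational because $\phi^\sigma=\phi^g$. Finally, $\phi_N$ is a multiple of $\theta$ and $L/N$ is a $p$-group, so $\phi(1)o(\phi)$ is a power of $p$.
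\end{proof}

Over a non-abelian minimal normal subgroup, we obtain rational characters by tensor induction.

\begin{lemma}\label{lem:tensor}
Let $M=S^n$ be a normal subgroup of $G$, where $S$ is non-abelian simple, and let $\Delta$ be a rational-valued character of $\aut(S)$. Let $\theta=\theta_1 \times \dots \times \theta_n \in \irr(M)$ be $G$-rational, with $[\Delta_S,\theta_i]=1$ for every $i$. Then some rational irreducible character of $G$ lies over $\theta$.
\end{lemma}

\begin{proof}
The group $G$ acts, through $\aut(M)=\aut(S) \wr \operatorname{Sym}(n)$, on the $n$th tensor power of a module affording $\Delta$. The values of the resulting character $\Psi$ are products of values of $\Delta$, so they are rational. Since $[\Psi_M,\theta]=1$, exactly one irreducible constituent $\chi$ of $\Psi$ lies over $\theta$. Every Galois conjugate of $\chi$ is a constituent of $\Psi$ lying over a $G$-conjugate of $\theta$, and so it is equal to $\chi$.
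\end{proof}

To apply this lemma we need some facts on groups of Lie type. Let $\mathbf{X}$ be a simple algebraic group of adjoint type in characteristic $r$, let $\Phi$ be a Steinberg endomorphism, and let $X=\mathbf{X}^\Phi$. Suppose that $S=\operatorname{O}^{r'}(X)$ is simple. Then $\aut(S)=X \rtimes D$, where $D$ is generated by the standard field and graph automorphisms, and every automorphism of $S$ is induced by a bijective endomorphism of $\mathbf{X}$ commuting with $\Phi$ \cite[\S2.5]{GLS}. Let $X^*$ be the dual group and let $Z$ be its centre, so that $|Z|=|X:S|$.

Let $UT_0$ be the standard Borel subgroup of $X$. The torus $T_0$ permutes regularly the non-degenerate linear characters $\psi$ of $U$, and $\Gamma=\psi^X$ is the Gelfand--Graev character. We use the following facts (see \cite[\S\S10--11]{DL}, \cite[Chapter~8]{Carter}, \cite{GM} and, for automorphisms, \cite[\S2]{NTT}).
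\begin{enumerate}[(i)]
\item $\Gamma$ is multiplicity free. Each Deligne--Lusztig character $R_{\mathbf{T}}(\lambda)$ has exactly one irreducible constituent $\gamma(\mathbf{T},\lambda)$ in common with $\Gamma$. In this way the constituents $\gamma_s=\gamma(\mathbf{T},\lambda)$ of $\Gamma$ are parametrized by the classes of semisimple elements $s \in X^*$, and $o(s)=o(\lambda)$. The only unipotent one is the Steinberg character $\gamma_1$.
\item A Galois automorphism raising roots of unity to the $k$th power sends $\gamma(\mathbf{T},\lambda)$ to $\gamma(\mathbf{T},\lambda^k)$, that is, $\gamma_s$ to $\gamma_{s^k}$. An automorphism $a$ sends $\gamma(\mathbf{T},\lambda)$ to $\gamma(\mathbf{T}^a,\lambda^a)$, and $D$ acts on the labels $s$ through field and graph automorphisms of $X^*$.
\item There is an isomorphism $z \mapsto \hat{z}$ from $Z$ to $\irr(X/S)$ such that $\gamma_s\hat{z}=\gamma_{sz}$. Consequently,
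\begin{equation}\label{eq:restriction}
[(\gamma_s)_S,(\gamma_{s'})_S]=|\{z \in Z : sz \text{ is conjugate to } s'\}|.
\end{equation}
\end{enumerate}
Notice that $1_S$ is not a constituent of $(\gamma_s)_S$, because $U \leq S$ is not in the kernel of $\gamma_s$. The idea of extending $\Gamma$ as in the next proof is due to Sp\"ath \cite{Spaeth}, and it was combined with Galois automorphisms by Ruhstorfer \cite{Ruhstorfer}.

\begin{lemma}\label{lem:GG}
Let $\Omega$ be a set of irreducible constituents of $\Gamma$ which is stable under $\aut(S)$ and under Galois conjugation. Then $\sum_{\gamma \in \Omega}\gamma$ extends to a rational-valued character $\Delta_\Omega$ of $\aut(S)$.
\end{lemma}

\begin{proof}
The non-degenerate characters factor through a quotient of $U$ which is a direct product of additive groups of finite fields, one for each $\Phi$-orbit of simple roots, and $D$ permutes these factors through field isomorphisms. On each factor, compose the trace to $\F_r$ with a fixed non-trivial character of $\F_r$. This gives a $D$-invariant non-degenerate character $\psi$. Let $\hat{\psi}$ be its extension to $UD$ which is trivial on $D$. Then $\hat{\Gamma}=\hat{\psi}^{\aut(S)}$ extends $\Gamma$.

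If $\sigma$ is a Galois automorphism, then $\psi^\sigma$ is non-degenerate and $D$-invariant. Hence the unique $t \in T_0$ with $\psi^t=\psi^\sigma$ commutes with $D$, and $\hat{\psi}^t=\hat{\psi}^\sigma$. It follows that $\hat{\Gamma}$ is rational. We take for $\Delta_\Omega$ the sum of its irreducible constituents lying over members of $\Omega$.
\end{proof}

\begin{proposition}\label{prop:nonabelian}
Let $M$ be a non-abelian minimal normal subgroup of $G$. Let $\pi$ be the set of primes $p$ such that $G$ has a rational element of order $p$ and $G/M$ has none. Then $G$ has at least $|\pi|$ rational irreducible characters which do not contain $M$ in their kernel.
\end{proposition}

\begin{proof}
Write $M=S_1 \times \dots \times S_n$ and identify each $S_i$ with a simple group $S$. For $p \in \pi$, the rational elements of order $p$ lie in $M$, so $p$ divides $|S|$. We also need the following remark.
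\begin{itemize}
\item[$(\dagger)$] If $2,p \in \pi$, with $p$ odd, and $k$ has $2$-power order modulo $p$, then some element of order $p$ of $S$ is $S$-conjugate to its $k$th power.
\end{itemize}
Indeed, a rational $x \in M$ of order $p$ is conjugated to $x^k$ by a $2$-element of $G$. This $2$-element lies in $M$ because $|G:M|$ is odd, and we can take a non-trivial component of $x$.

Suppose first that $S$ is alternating of degree $m \geq 7$, sporadic, or the Tits group. Let $K=\operatorname{N}_G(S_1)$ and let $A=K/\operatorname{C}_G(S_1)$, an almost simple group with socle $S$. A faithful irreducible character of $A$, seen as a character of $K$, lies over some $\alpha \times 1 \times \dots \times 1$ with $\alpha \neq 1_S$. Any element of $G$ conjugating one character of this form to another lies in $K$. By the Clifford correspondence, the faithful rational irreducible characters of $A$ therefore induce to distinct rational irreducible characters of $G$, none of which contains $M$ in its kernel.

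If $S=A_m$, the partitions $(m-j,j)$, with $1 \leq j \leq m/2$, and $(m-2,1,1)$ give $\lfloor m/2 \rfloor+1$ such characters of $A$, and this is at least the number of primes up to $m$. In the other cases, the tables in \cite{Atlas} show that $A$ has at least as many such characters as $|S|$ has prime divisors, unless $S=J_1$. The group $J_1$ has five of them, and its order has six prime divisors. However, $J_1$ has no rational element of order $5$, so $(\dagger)$ shows that $2$ and $5$ are not both in $\pi$.

In all remaining cases $S$ is of Lie type, as in the notation introduced above. To each odd $p \in \pi$ with $p \neq r$ we shall attach a set $\Omega_p$ as in Lemma~\ref{lem:GG}, consisting of characters $\gamma_s$ such that $sZ$ has order $p$. We shall also find a non-trivial $G$-rational $\theta \in \irr(M)$, each of whose components occurs exactly once in $(1+\Delta_{\Omega_p})_S$. Lemma~\ref{lem:tensor} then gives a rational $\chi_p \in \irr(G \mid \theta)$.

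Assume that $p \nmid |Z|$, and let $\Omega_p=\{\gamma_s : o(s)=p\}$. Its members have values in $\Q_p$ and, by (\ref{eq:restriction}), they restrict to distinct irreducible characters of $S$. Let $k$ generate $\F_p^\times$, and let $\sigma$ be the corresponding generator of $\gal(\Q_p/\Q)$. Take $x \in M$ of order $p$ and $g \in G$ with $x^g=x^k$. We may assume that the component $x_1$ of $x$ in $S_1$ is non-trivial. Let $e \geq 1$ be minimal such that $g^e$ normalizes $S_1$, and let $a$ be the automorphism of $S$ induced by $g^e$. Then $x_1^a=x_1^{k^e}$.

The connected centralizer $\mathbf{C}$ of $x_1$ in $\mathbf{X}$ is reductive and stable under $a$ and $\Phi$, and all its maximal tori contain $x_1$. Its maximally split tori are $\mathbf{C}^\Phi$-conjugate, so one of them, say $\mathbf{T}$, is stable under $ac$ for some $c \in \mathbf{C}^\Phi$. The endomorphism $y \mapsto y^{ac}y^{-k^e}$ of the Sylow $p$-subgroup of $\mathbf{T}^\Phi$ has $x_1$ in its kernel, and so it is not surjective. Hence there is $\lambda \in \irr(\mathbf{T}^\Phi)$ of order $p$ with $\lambda(y^{ac})=\lambda(y)^{k^e}$ for all $y \in \mathbf{T}^\Phi$. Let $\alpha=\gamma(\mathbf{T},\lambda)_S$. By (ii), and since $c \in X$, we have $\alpha(y^a)=\alpha(y)^{\sigma^e}$ for all $y \in S$. Define $\theta \in \irr(M)$ by
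$$ \theta\big(y_0\,y_1^{g} \cdots y_{e-1}^{g^{e-1}}\,w\big)=\prod_{j=0}^{e-1}\alpha(y_j)^{\sigma^j}, $$
where $y_j \in S_1$ and $w$ lies in the product of the other $n-e$ simple factors. Then $\theta(y^g)=\theta(y)^\sigma$ for all $y \in M$, so $\theta$ is $G$-rational, as required.

Assume now that $p$ divides $|Z|$. Then either $S$ is $\PSL_m(q)$ or $\PSU_m(q)$ with $p \mid m$, or $p=3$ and $S$ is $E_6(q)$ or ${}^2E_6(q)$. In these cases $X/S$ is cyclic and it is inverted by some $\delta \in D$. In the first case, consider the semisimple class of the dual algebraic group whose eigenvalues are the primitive $p$th roots of unity, once each, and $1$ with multiplicity $m-p+1$. In the second case, consider the class of the image of a primitive cube root of unity under a coroot. The class consists of non-central elements of order $p$, and it is stable under coprime powers and under field and graph automorphisms. Since the dual algebraic group is simply connected, this class meets $X^*$ in a single class, say that of $s$. Thus $\gamma_s$ is rational and $\aut(S)$-invariant, and we let $\Omega_p=\{\gamma_s\}$.

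Since $X/S$ is cyclic, $(\gamma_s)_S$ is multiplicity free, and by (\ref{eq:restriction}) it has either $1$ or $p$ irreducible constituents. We claim that they are rational. If there are $p$ of them, they are permuted regularly by a quotient of $X/S$ of order $p$. A Galois automorphism commutes with this action, so it acts as an element of the quotient. It also commutes with $\delta$, so this element is equal to its inverse, and hence it is trivial. This proves the claim, and we take $\theta=\alpha \times 1 \times \dots \times 1$ for any irreducible constituent $\alpha$ of $(\gamma_s)_S$.

In the same way, $\Omega_1=\{\gamma_1\}$ gives a rational $\chi_1 \in \irr(G)$ over $(\gamma_1)_S \times 1 \times \dots \times 1$. By (\ref{eq:restriction}), members of different sets $\Omega_i$ have no common constituent on $S$. As these sets are $\aut(S)$-stable, the characters $\chi_1$ and $\chi_p$ are all distinct. So we are done, unless $r$ is odd and both $2$ and $r$ belong to $\pi$.

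In this last case we need one more character. Since $|G:M|$ is odd, every real $\theta \in \irr(M)$ lies under a unique real irreducible character of $G$ \cite[Corollary~2.2]{NT}, and by uniqueness this character is rational if $\theta$ is. It is therefore enough to find a rational $1_S \neq \alpha \in \irr(S)$ lying under no member of the sets $\Omega_i$.

If $S$ is neither $\PSL_2(q)$ nor ${}^2G_2(q)$, then $X$ has a rational unipotent character $\eta \neq 1_X,\gamma_1$. Namely, we take the one of degree $q(q-1)$ if $S=\PSU_3(q)$, and otherwise the one associated with the reflection character of the Weyl group (see \cite[\S4.5]{GM}). Its restriction $\alpha$ to $S$ is irreducible, and it lies under no $\gamma_s$, since otherwise $\eta=\gamma_{sz}$ for some $z \in Z$. If $S={}^2G_2(q)$, then $S=X$ and $X^*$ has a single class of involutions $s$, and we take $\alpha=\gamma_s$. Finally, let $S=\PSL_2(q)$ and let $k$ generate the Sylow $2$-subgroup of $\F_r^\times$. By $(\dagger)$, $k$ is a square in $\F_q$, and so $q$ is an even power of $r$. Then the characters of $S$ of degree $(q+1)/2$ are rational, and we take one of them. It lies under no member of the sets $\Omega_i$, since here these have degree at least $q-1$ and are irreducible on $S$.
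\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
We use induction on $|G|$, the case $G=1$ being trivial. Let $M$ be a minimal normal subgroup of $G$, and define $\pi$ as in Proposition~\ref{prop:nonabelian}. Since the theorem holds for $G/M$, it is enough to find $|\pi|$ rational irreducible characters of $G$ not containing $M$ in their kernel. If $M$ is non-abelian, this is Proposition~\ref{prop:nonabelian}.

Suppose that $M$ is an elementary abelian $p$-group and that $\pi \neq \emptyset$. Then $\pi=\{p\}$ and $M$ contains a rational element of order $p$. Hence some $g \in G$ has an eigenvalue on $M$ which generates $\F_p^\times$. The same is then true on $\irr(M)$, so there is a $G$-rational character $1_M \neq \lambda \in \irr(M)$. By Lemma~\ref{lem:over}, some rational irreducible character of $G$ lies over $\lambda$.
\end{proof}

We now turn to the constructions. Let a finite group $K$ act on a finite abelian group $A$, written additively, and let $G=A \rtimes K$. We call $x \in A$, and its orbit, \textit{rational} if this orbit contains $kx$ for every integer $k$ coprime to $|A|$. The same definition applies to the dual group $\hat{A}=\irr(A)$.

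Every $\lambda \in \hat{A}$ has an extension $\tilde{\lambda}$ to its inertia group $A \rtimes K_\lambda$ which is trivial on $K_\lambda$. The irreducible characters of $G$ over $\lambda$ are the characters $(\tilde{\lambda}\psi)^G$ with $\psi \in \irr(K_\lambda)$, and these are distinct. If one of them is rational, then the orbit of $\lambda$ is rational. Conversely, if the orbit is rational, then so is $\tilde{\lambda}^G$. Our groups come from actions whose rational orbits on $A$ and on $\hat{A}$ behave very differently.

\begin{proof}[Proof of Theorem~\ref{thm:2groups}]
We may assume that $n \geq 4$. Let $R=\Z/2^n\Z$ and let $H$ consist of the matrices
$$ h(t,k)=(-1)^k\begin{pmatrix} t & k \\ 0 & 1 \end{pmatrix}, \qquad t \in 1+4R, \quad k \in R. $$
This is a $2$-group, since $h(t,k)h(t',k')=h(tt',k+tk')$. It acts on the group $V$ of column vectors and on the group $V^*$ of row vectors, and these two modules are dual to each other. Let $P=V \rtimes H$ and $P^*=V^* \rtimes H$.

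The group $H$ multiplies the first basis vector of $V$ by all the units of $R$. The multiples of this vector therefore form $n+1$ rational orbits. Hence $|\cl_\Q(P)|>n$ and $|\irr_\Q(P^*)|>n$.

We claim that every rational $v=(x,y) \in V^*$ satisfies $4v=0$; the argument only needs $n \geq 2$. For some $t$ and $k$ we have
$$ (-x,-y)=v\,h(t,k)=(-1)^k(tx,\,kx+y). $$
If $k$ is even, then $(t+1)x=0$, so $2x=0$, $kx=0$ and $2y=0$. If $k$ is odd, then $kx=0$, so $x=0$ and the orbit of $v$ is $\{\pm v\}$. Since this orbit contains $5v$, the claim follows.

Let $\chi \in \irr_\Q(P)$. By the claim, $\chi$ is a character of $P/4V$. In this group, $Y=\{h(1,k) : k \in 4R\}$ is a cyclic normal subgroup, on which every element acts as a power congruent to $1$ modulo $4$. The constituents of $\chi_Y$ are conjugate to their inverses, and so $Y^2 \leq \ker\chi$. Modulo $4V$ and $Y^2$, the elements $h(t,0)$ with $t \in 1+8R$ are central, so their squares also lie in $\ker\chi$. Thus all the rational irreducible characters of $P$ belong to a fixed quotient of order at most $16 \cdot 8 \cdot 4=2^9$.

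Finally, let $g=v\,h(t,k)$ be a rational element of $P^*$, with $v \in V^*$. Its image in the abelian quotient $1+4R$ is real, so $t^2=1$ and $t \equiv 1 \pmod{2^{n-1}}$. Modulo $2^{n-1}$, the element $h(t,k)$ becomes $h(1,k)$, whose conjugates are the elements $h(1,t'k)$ with $t' \equiv 1 \pmod 4$. As it is real, $k \equiv 0 \pmod{2^{n-2}}$. Modulo $2^{n-2}$, then, $g$ becomes the vector $v$, and the claim gives $4v \equiv 0 \pmod{2^{n-2}}$. This leaves at most $2 \cdot 4 \cdot 2^8=2^{11}$ possibilities for $g$.
\end{proof}

For the Main Theorem we need exact counts, and we obtain them from groups of the following shape.

\begin{lemma}\label{lem:count}
Let $K=H \times E$ act on an abelian group $A$, where $|H|$ and $|A|$ are odd and $E$ is an elementary abelian $2$-group. Suppose that some $\iota \in E$ acts as $-1$. Let $\rho(A)=\sum_x |E_x|$, where $x$ runs over representatives of the rational $K$-orbits on $A$ and $E_x$ is the stabilizer of $x$ in $E$. Then $G=A \rtimes K$ satisfies
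$$ |\cl_\Q(G)|=\rho(A) \qquad \text{and} \qquad |\irr_\Q(G)|=\rho(\hat{A}). $$
\end{lemma}

\begin{proof}
A rational element of $G$ has trivial image in $H$, since $|H|$ is odd. Hence its $2'$-part is a rational element $x$ of $A$. The classes of $G$ with $2'$-part conjugate to $x$ correspond to the classes of $2$-elements of $\operatorname{C}_G(x)=A \rtimes (H_x \times E_x)$, and the elements $e \in E_x$ are representatives for these. Each $xe$ is rational, because $e^2=1$ and $K$ centralizes $e$. This proves the first formula.

Now let $\lambda \in \hat{A}$ have a rational orbit, and let $\chi=(\tilde{\lambda}\psi\epsilon)^G$, with $\psi \in \irr(H_\lambda)$ and $\epsilon \in \irr(E_\lambda)$. Conjugation by $\iota$ shows that $\bar{\chi}=(\tilde{\lambda}\bar{\psi}\epsilon)^G$. So, if $\chi$ is rational, then $\psi$ is real and hence trivial. Conversely, every Galois conjugate of $\tilde{\lambda}\epsilon$ is $K$-conjugate to it, because $K$ centralizes $E$. Thus exactly $|E_\lambda|$ rational irreducible characters lie over $\lambda$.
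\end{proof}

By a \textit{triple} we mean $(H,B,W)$, where $H$ is a group of odd order acting on two abelian groups $B$ and $W$ of coprime odd orders. We let $E=\gen{u} \times \gen{v} \cong C_2 \times C_2$ act on $B \oplus W$ by $u(b,w)=(-b,w)$ and $v(b,w)=(b,-w)$. The \textit{group of the triple} is $(B \oplus W) \rtimes (H \times E)$, and Lemma~\ref{lem:count} applies to it.

The \textit{type} of the triple is $(\beta,\omega,\mu)$, where $\beta$ and $\omega$ are the numbers of non-zero rational $(H \times E)$-orbits in $B$ and in $W$, and $\mu$ is the number of rational orbits of pairs $(b,w)$ with $b \neq 0 \neq w$. The \textit{dual} triple is $(H,\hat{B},\hat{W})$.

\begin{lemma}\label{lem:product}
Let $(H_i,B_i,W_i)$ be finitely many triples, of types $(\beta_i,\omega_i,\mu_i)$, such that the numbers $|B_i||W_i|$ are pairwise coprime. Let $(H,B,W)=(\prod H_i,\bigoplus B_i,\bigoplus W_i)$ be their product. Then
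$$ \rho(B \oplus W)=\Big(2+\sum_i\beta_i\Big)\Big(2+\sum_i\omega_i\Big)+\sum_i(\mu_i-\beta_i\omega_i). $$
\end{lemma}

\begin{proof}
Suppose that a rational element has non-zero components $b_i \in B_i$ and $b_j \in B_j$, with $i \neq j$. By the Chinese remainder theorem, some $he \in H \times E$ negates $b_i$ and fixes $b_j$. Since $e$ acts by the same sign on $B_i$ and on $B_j$, the element $h$ negates one of $b_i$ and $b_j$. This is impossible, as $h$ has odd order. The same argument applies to $W$.

Thus every rational element has the form $(b,w)$, with $b \in B_i$ and $w \in W_j$ both rational. If $i \neq j$, the orbit of such a pair is the product of the orbits of $b$ and of $w$, and it is always rational. The stabilizer of $(b,w)$ in $E$ has order $4$, $2$ or $1$, according as two, one or none of $b$ and $w$ are zero. Hence
$$ \rho(B \oplus W)=4+2\sum_i\beta_i+2\sum_i\omega_i+\sum_i\mu_i+\sum_{i \neq j}\beta_i\omega_j, $$
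which is the stated formula.
\end{proof}

For a prime $p \equiv 3 \pmod 4$, let $H$ be the group of squares in $\F_p^\times$. The triples $(H,\F_p,0)$ and $(H,0,\F_p)$ have types $(1,0,0)$ and $(0,1,0)$ respectively, and so do their duals. We call them \textit{elementary}.

They already show that Theorem~\ref{thm:primes} is sharp. For $k \geq 2$, take the product of $k-2$ elementary triples of type $(1,0,0)$, for distinct primes. Its group has the form $G_0 \times \gen{v}$, and it has $2k$ rational irreducible characters. So $G_0$ has $k$ of them, and it has rational elements of $k-1$ different prime orders.

The next proposition is the main step. Navarro and Tent \cite{NTe} showed by an example that the two numbers can differ in a group with a normal $2$-complement and Sylow $2$-subgroup $C_2 \times C_2$, and we make no claim of novelty for the smallest case $\ell=3$, $q=7$. What matters here is that, as $\ell$ grows, only one of the six parameters grows with it.

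\begin{proposition}\label{prop:triple}
Let $\ell$ and $q$ be primes congruent to $3$ modulo $4$, such that $\ell$ divides $q-1$ exactly once. There exists a triple $(H,B,W)$ of type $(4,1,\ell+1)$ whose dual has type $(4,1,1)$. Here $B$ is an $\ell$-group, $W$ is a $q$-group, and $H$ is metabelian of order $\big(\frac{\ell-1}{2}\big)^2 \cdot \frac{q-1}{2}$.
\end{proposition}

\begin{proof}
Let $B=\Z/\ell^2\Z \oplus \Z/\ell\Z$, and let $L$ be the group of its automorphisms
$$ (x,y) \mapsto (x,\,cy+dx), \qquad c \in (\F_\ell^\times)^2, \quad d \in \F_\ell. $$
Those with $c=1$ form a normal subgroup $\gen{s}$ of order $\ell$. Let $W$ be the $\F_qL$-module induced from a faithful one-dimensional $\F_q\gen{s}$-module. It is the direct sum of $(\ell-1)/2$ lines, which afford distinct non-trivial characters of $\gen{s}$ and are permuted regularly by $L/\gen{s}$.

Let $C \leq (\Z/\ell^2\Z)^\times$ have order $(\ell-1)/2$, and let $J \leq \F_q^\times$ have order $(q-1)/(2\ell)$. We let $C$ act by scalars on $B$ and trivially on $W$, and we let $J$ act by scalars on $W$ and trivially on $B$. Put $H=L \times C \times J$. Then $\gen{s}$ is the only Sylow $\ell$-subgroup of $H \times E$. Moreover, $C\gen{u}$ acts on $B$ as the group $\pm C$ of all scalars of order prime to $\ell$.

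We first compute $\omega$. Let $0 \neq w \in W$ be rational. Some element of $H \times E$ multiplies $w$ by a scalar of order $\ell$, and then so does its $\ell$-part. Hence $w$ is an eigenvector of $s$, and it lies in one of our lines. The stabilizer of this line is $\gen{s} \times C \times J \times E$, and the subgroup $\gen{s}J\gen{v}$ acts regularly on its non-zero vectors. It follows that $\omega=1$, and that the stabilizer of $w$ is $C\gen{u}$.

We now compute $\mu$. Fix such a vector $w$, let $0 \neq b \in B$, and suppose that $(b,w)$ is rational. Then $((1+\ell)b,w)$ lies in its orbit, so $(1+\ell)b \in \pm Cb$, and this forces $\ell b=0$. The pair $(b,sw)$ also lies in its orbit, so $sb \in \pm Cb$. Thus $s$ normalizes the subgroup $\gen{b}$ of order $\ell$, and it fixes $b$. Conversely, suppose that $\ell b=0$ and $sb=b$. Then $C\gen{u}$ induces all non-zero scalars on $b$ and fixes $w$, while $\gen{s}J\gen{v}$ induces all non-zero scalars on $w$ and fixes $b$. So $(b,w)$ is rational. Two such pairs $(b,w)$ and $(b',w)$ are in the same orbit exactly when $\gen{b}=\gen{b'}$. Therefore, $\mu$ is the number of subgroups of order $\ell$ of $\operatorname{C}_B(s)$.

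These two computations apply without change to the dual triple. The element $s$ fixes all the elements of order $\ell$ of $B$, so $\mu=\ell+1$. On the other hand, $\operatorname{C}_{\hat{B}}(s)=\irr(B/[B,s])$ is cyclic of order $\ell^2$, so $\mu=1$ for the dual triple.

It remains to compute $\beta$. Every element of order $\ell$ of $B$ is rational. No element of order $\ell^2$ is rational, since its first coordinate is a unit and can only be multiplied by elements of $\pm C$. The group $L$ fixes two of the $\ell+1$ subgroups of order $\ell$ of $B$, and it has two orbits on the others. Hence $\beta=4$.

Write the elements of $\hat{B}$ as pairs $(\xi,\eta) \in \Z/\ell^2\Z \oplus \Z/\ell\Z$, where $(\xi,\eta)$ sends $(x,y)$ to $\exp\big(2\pi i(\xi x/\ell^2+\eta y/\ell)\big)$. Then $L$ acts through the maps
$$ (\xi,\eta) \mapsto (\xi+\ell d\eta,\,c\eta). $$
A pair $(\xi,0)$ is rational exactly when $\ell\xi=0$, and this gives one non-zero orbit. If $\eta \neq 0$, then $\gen{s}$ changes $\xi$ by an arbitrary multiple of $\ell$. So the orbit of $(\xi,\eta)$ is stable under multiplication by $1+\ell$ and by $\pm C$, and it is rational. There are three such orbits, according as $\xi/\eta \in \F_\ell$ is zero, a non-zero square or a non-square. Hence $\beta=4$ for the dual triple as well.
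\end{proof}

\begin{corollary}\label{cor:15}
For every prime $\ell \equiv 3 \pmod 4$, there exist finite solvable groups $G$ and $G^*$ such that
$$ |\irr_\Q(G)|=|\cl_\Q(G^*)|=15 \qquad \text{and} \qquad |\cl_\Q(G)|=|\irr_\Q(G^*)|=15+\ell. $$
\end{corollary}

\begin{proof}
By Dirichlet's theorem, there is a prime $q$ with $q \equiv 3 \pmod 4$ and $q \equiv 1+\ell \pmod{\ell^2}$. Take the groups of the triple in Proposition~\ref{prop:triple} and of its dual. A triple of type $(4,1,\mu)$ has $\rho=14+\mu$ by Lemma~\ref{lem:product}, and we apply Lemma~\ref{lem:count}.
\end{proof}

To pass from primes to arbitrary integers, we use the three primes theorem for arithmetic progressions, due to Zulauf \cite{Zulauf} and Ayoub \cite{Ayoub}. We need the following case. Let $m$ be a fixed even positive integer, and let $\mathcal{P}_m$ be the set of primes congruent to $-1$ modulo $m$. Then there exists $\kappa>0$ such that every sufficiently large $n \equiv -3 \pmod m$ has at least $\kappa n^2/(\log n)^3$ representations as an ordered sum of three members of $\mathcal{P}_m$.

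\begin{lemma}\label{lem:goldbach}
For every even positive integer $m$ there exists $n_0$ with the following property. If $3 \leq r \leq m+2$ and $\Sigma$ is a set of at most three primes, then every $n \geq n_0$ with $n \equiv -r \pmod m$ is a sum of $r$ distinct members of $\mathcal{P}_m \setminus \Sigma$.
\end{lemma}

\begin{proof}
Among the $m+2$ smallest members of $\mathcal{P}_m$, choose $r-3$ which are not in $\Sigma$, and subtract them from $n$. This leaves an integer $n' \equiv -3 \pmod m$, with $n-n'$ bounded in terms of $m$. At most $3(m+3)n'$ representations of $n'$ as a sum of three primes have a repeated summand, or use a prime which is in $\Sigma$ or was already chosen. For large $n$, this is less than $\kappa n'^2/(\log n')^3$.
\end{proof}

We can now assemble these pieces.

\begin{proof}[Proof of the Main Theorem]
By the Kronecker--Weber theorem, there is a multiple $m$ of $4$ such that $\Q_m$ contains the largest subfield of $F$ which is abelian over $\Q$. If $p \in \mathcal{P}_m$, then $p \equiv 3 \pmod 4$, and both $p$ and $(p-1)/2$ are coprime to $m$.

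Let $a$ and $b$ be given. Choose $r$ with $3 \leq r \leq m+2$ and $b-a \equiv 3-r \pmod m$, and let $t=r+3$. Choose $\omega$ with $t \leq \omega<t+m$ and $2+\omega \equiv 1 \pmod m$. We can then choose $\beta$, with $4t \leq \beta<4t+m$, such that
$$ c=(2+\beta)(2+\omega)-3t $$
is congruent to $a+3$ modulo $m$. The integer $c$ is bounded in terms of $m$, and
$$ a-c \equiv -3 \pmod m, \qquad b-c \equiv -r \pmod m. $$
By Lemma~\ref{lem:goldbach}, there is $N$, depending only on $m$, such that for $a,b \geq N$ we can write
$$ a-c=\ell_1+\ell_2+\ell_3, \qquad b-c=\ell_4+\dots+\ell_t, $$
with distinct primes $\ell_1,\dots,\ell_t \in \mathcal{P}_m$. By Dirichlet's theorem, there are distinct primes $q_1,\dots,q_t \in \mathcal{P}_m$, different from all the $\ell_j$, with $q_i \equiv 1+\ell_i \pmod{\ell_i^2}$.

For $i \geq 4$ take the triple given by Proposition~\ref{prop:triple} for $(\ell_i,q_i)$, and for $i \leq 3$ take the dual of that triple. Take also $\beta-4t$ elementary triples of type $(1,0,0)$ and $\omega-t$ elementary triples of type $(0,1,0)$, using a new prime of $\mathcal{P}_m$ for each of them. Let $G$ be the group of the product of all these triples.

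Both for these triples and for their duals, the first entries of the types add up to $\beta$ and the second entries add up to $\omega$. The quantity $\mu_i-\beta_i\omega_i$ is $\ell_i-3$ for type $(4,1,\ell_i+1)$, it is $-3$ for type $(4,1,1)$, and it is $0$ for an elementary triple. By Lemmas~\ref{lem:count} and~\ref{lem:product},
$$ |\cl_\Q(G)|=c+\ell_4+\dots+\ell_t=b, \qquad |\irr_\Q(G)|=c+\ell_1+\ell_2+\ell_3=a. $$

The group $G$ is an extension of an abelian group by a metabelian one, it has a normal $2$-complement, and $E$ is a Sylow $2$-subgroup. Finally, $|G|=4n$ with $n$ coprime to $m$, and the exponent of $G$ divides $2n$. Hence all character values of $G$ lie in $\Q_n$, and $F \cap \Q_n \subseteq \Q_m \cap \Q_n=\Q$. It follows that $\irr_F(G)=\irr_\Q(G)$ and $\cl_F(G)=\cl_\Q(G)$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayoub} R. Ayoub, On Rademacher's extension of the Goldbach--Vinogradoff theorem, \textit{Trans. Amer. Math. Soc.} 74 (1953), 482--491.

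\bibitem{BCJM} A. B\"achle, M. Caicedo, E. Jespers and S. Maheshwary, Global and local properties of finite groups with only finitely many central units in their integral group ring, arXiv:1808.03546.

\bibitem{Carter} R. W. Carter, \textit{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \textit{Ann. of Math.} 103 (1976), 103--161.

\bibitem{GM} M. Geck and G. Malle, \textit{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \textit{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

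\bibitem{Grittini} N. Grittini, Odd degree rational characters and the order of rational elements in finite groups, arXiv:2307.08534.

\bibitem{Isaacs} I. M. Isaacs, \textit{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{IsaacsPi} I. M. Isaacs, Characters of $\pi$-separable groups, \textit{J. Algebra} 86 (1984), 98--128.

\bibitem{INS} I. M. Isaacs, G. Navarro and J. Sangroniz, $p$-groups having few almost-rational irreducible characters, \textit{Israel J. Math.} 189 (2012).

\bibitem{MV} J. Mart\'inez Madrid and M. Vergani, Multiplicities of fields of values of conjugacy classes in finite groups, arXiv:2508.16361.

\bibitem{Moreto} A. Moret\'o, Multiplicities of fields of values of irreducible characters of finite groups, \textit{Proc. Amer. Math. Soc.} 149 (2021).

\bibitem{NTe} G. Navarro and J. Tent, Rationality and Sylow $2$-subgroups, \textit{Proc. Edinb. Math. Soc.} 53 (2010), 787--798.

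\bibitem{NT} G. Navarro and P. H. Tiep, Rational irreducible characters and rational conjugacy classes in finite groups, \textit{Trans. Amer. Math. Soc.} 360 (2008), 2443--2465.

\bibitem{NTT} G. Navarro, P. H. Tiep and A. Turull, Brauer characters with cyclotomic field of values, \textit{J. Pure Appl. Algebra} 212 (2008), 628--635.

\bibitem{Rossi} D. Rossi, Finite groups with three rational conjugacy classes, \textit{Arch. Math.} 110 (2018).

\bibitem{Ruhstorfer} L. Ruhstorfer, The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic, \textit{J. Algebra} 582 (2021).

\bibitem{ST} J. Sangroniz and J. Tent, $2$-groups with few rational conjugacy classes, \textit{J. Algebra} 338 (2011).

\bibitem{Souza} G. A. L. Souza, On groups with at most five irrational conjugacy classes, arXiv:2409.03539.

\bibitem{Spaeth} B. Sp\"ath, Inductive McKay condition in defining characteristic, \textit{Bull. Lond. Math. Soc.} 44 (2012), 426--438.

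\bibitem{TTV} P. H. Tiep and H. P. Tong-Viet, Odd-degree rational irreducible characters, \textit{Acta Math. Vietnam.} 47 (2022).

\bibitem{Zulauf} A. Zulauf, Beweis einer Erweiterung des Satzes von Goldbach--Vinogradov, \textit{J. Reine Angew. Math.} 190 (1952), 169--198.

\end{thebibliography}

\end{document}
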